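\documentclass{amsart}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\DeclareMathOperator{\asmb}{asmb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Or}{Or}
\newcommand{\Groupoids}{\mathrm{Groupoids}}
\newcommand{\Spectra}{\mathrm{Spectra}}
\newcommand{\Fin}{\mathcal{F}\mathrm{in}}
\newcommand{\VCyc}{\mathcal{VC}\mathrm{yc}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\KH}{K\!H}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfKH}{\mathbf{KH}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfX}{\mathbf{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
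\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Assembly maps commute with directed colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartels, Echterhoff and L\"uck on the
inheritance of Isomorphism Conjectures under directed colimits of groups. Since
finite and virtually cyclic groups are finitely presented, the relevant orbit
category of a colimit is the colimit of the orbit categories. This identifies
the assembly map of the colimit with the colimit of the assembly maps. The proof
needs no change of family and no Transitivity Principle, and it treats
injectivity and surjectivity separately in each degree.\\[2mm]
Keywords: assembly map, directed colimit, Farrell-Jones Conjecture, Bost
Conjecture.\\[1mm]
AMS classification: 19K99, 18F25, 55N91.
\end{abstract}

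\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Assembly maps}

Let a group $G$ act by structure preserving automorphisms on a ring $R$ (with
involution, in the case of $L$-theory) or on a $C^*$-algebra $A$. This paper
concerns the six \emph{assembly maps} $\asmb_n^G$ listed below:
\begin{align}
H_n^G(E_{\VCyc}(G);\bfK_R) &\to K_n(R\rtimes G); \label{K}\\
H_n^G(E_{\Fin}(G);\bfKH_R) &\to \KH_n(R\rtimes G); \label{KH}\\
H_n^G(E_{\VCyc}(G);\bfL_R^{\langle-\infty\rangle})
   &\to L_n^{\langle-\infty\rangle}(R\rtimes G); \label{L}\\
H_n^G(E_{\Fin}(G);\bfK^{\topo}_{A,l^1}) &\to K_n(A\rtimes_{l^1}G); \label{l1}\\
H_n^G(E_{\Fin}(G);\bfK^{\topo}_{A,r}) &\to K_n(A\rtimes_r G); \label{r}\\
H_n^G(E_{\Fin}(G);\bfK^{\topo}_{A,m}) &\to K_n(A\rtimes_m G). \label{m}
\end{align}
Here $E_{\Fin}(G)$ and $E_{\VCyc}(G)$ are the classifying spaces for the
families of finite and of virtually cyclic subgroups. The first three targets
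are the non-connective algebraic $K$-theory, the homotopy $K$-theory and the
$L$-theory of the twisted group ring. The last three are the topological
$K$-theory of the $l^1$, the reduced and the maximal crossed product. As in
\cite{BEL}, the maps are those of Davis and L\"uck \cite{DL}. We recall their
definition in Section~\ref{sec:hocolim}.

\subsection{Conventions}

Groups are discrete. Rings and their homomorphisms are unital, and homomorphisms
of Banach algebras are contractive. Directed sets are non-empty. A statement
holds \emph{for large $j$} if it holds for all $j$ beyond some index. Wedges and
realizations of spectra are meant in the homotopy invariant sense, so that
spectra are tacitly replaced by functorial $CW$-approximations. We quote
\cite{BEL} in the numbering of its arXiv version.

\subsection{Isomorphism Conjectures}

Bijectivity of \eqref{K}, \eqref{KH} or \eqref{L} in all degrees is the
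\emph{Farrell-Jones Conjecture} for the respective theory with coefficients in
$R$. For \eqref{l1} it is the \emph{Bost Conjecture}, and for \eqref{r} the
\emph{Baum-Connes Conjecture}, with coefficients in $A$.

\subsection{Inheritance under colimits}

Let $\{G_i\mid i\in I\}$ be a directed system of groups with structure maps
$\phi_{i,j}\colon G_i\to G_j$, not assumed injective. Let $G$ be its colimit,
with structure maps $\psi_i\colon G_i\to G$. Fix an action of $G$ on $R$ or $A$,
and let the subgroups of $G_i$ act through $\psi_i$. Our aim is a simpler proof
of the main result of Bartels, Echterhoff and L\"uck \cite[Theorem~0.8]{BEL}.

\begin{theorem}[Inheritance under colimits]\label{thm:inheritance}\
\begin{enumerate}
\item\label{inh:general} Consider one of the maps \eqref{K}, \eqref{KH},
\eqref{L}, \eqref{l1}, \eqref{m}. Suppose that $\asmb_n^H$ is bijective for all
$n\in\IZ$, all $i\in I$ and all subgroups $H\subseteq G_i$. Then $\asmb_n^K$ is
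bijective for all $n\in\IZ$ and all subgroups $K\subseteq G$.
\item\label{inh:injective} Consider any of the maps \eqref{K}--\eqref{m}.
Suppose that all $\phi_{i,j}$ are injective and that $\asmb_n^{G_i}$ is
bijective for all $n\in\IZ$ and $i\in I$. Then $\asmb_n^G$ is bijective for all
$n\in\IZ$.
\end{enumerate}
\end{theorem}

Both assertions come from one stronger statement.

\begin{theorem}[Assembly commutes with colimits]\label{thm:main}
Consider any of the maps \eqref{K}--\eqref{m}. In the case \eqref{r} assume that
all $\phi_{i,j}$ are injective. Then for each $n\in\IZ$ the maps $\psi_i$ induce
an isomorphism of arrows
\[
\colim_{i\in I}\asmb_n^{G_i}\;\cong\;\asmb_n^G .
\]
In particular, if $\asmb_n^{G_i}$ is injective (respectively surjective) for
every $i\in I$, then so is $\asmb_n^G$.
\end{theorem}

Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:source}, which
deals with the sources, and Lemma~\ref{lem:target}, which deals with the
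targets. Its last sentence follows because directed colimits are exact.

\begin{proof}[Proof of Theorem~\ref{thm:inheritance}]
Assertion~\ref{inh:injective} is a special case of Theorem~\ref{thm:main}. For
\ref{inh:general}, apply Theorem~\ref{thm:main} to the system of subgroups
$\psi_i^{-1}(K)\subseteq G_i$, whose colimit is $K$.
\end{proof}

Note that the conclusion for $G$ itself requires no hypothesis on proper
subgroups of the $G_i$.

\subsection{Colimits of hyperbolic groups}

The application in \cite[Theorem~0.9]{BEL} is obtained as there.

\begin{corollary}
Suppose that every $G_i$ is hyperbolic, and let $K\subseteq G$ be a subgroup.
Then the maps \eqref{K}, \eqref{KH} and \eqref{l1} for $K$ are bijective in all
degrees, for every action of $K$ on a ring or a $C^*$-algebra respectively.
\end{corollary}

\begin{proof}
For subgroups of hyperbolic groups these maps are bijective in all degrees and
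for all such coefficients. This is due to Bartels, L\"uck and Reich
\cite{BLRhyp,BLRappl} for \eqref{K} and \eqref{KH}, and to Lafforgue
\cite[Theorem~0.0.2]{Laf} together with Mineyev and Yu \cite[Theorem~17]{MY} for
\eqref{l1}. Now apply Theorem~\ref{thm:main} to
$K=\colim_{i\in I}\psi_i^{-1}(K)$.
\end{proof}

\subsection{Discussion of earlier proofs}

Farrell and Linnell \cite[Theorem~7.1]{FL} treated colimits for the fibered
Farrell-Jones Conjecture with coefficients in $\IZ$. The proof of
Theorem~\ref{thm:inheritance}~\ref{inh:general} in \cite{BEL} keeps the
classifying space of $G$ fixed and restricts it along the $\psi_i$. This
produces the family of all subgroups of $G_i$ whose \emph{image} in $G$ is
finite or virtually cyclic. One has to equip the homology theories with
induction structures, analyse the orbits of the restricted $G$-sets, and return
to the original family by the Transitivity Principle. The last step uses the
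conjecture in all degrees for subgroups of $G_i$ that contain $\ker(\psi_i)$.
An $\infty$-categorical treatment of the passage to filtered colimits is given
by Bunke, Kasprowski and Winges \cite[Proposition~8.8]{BKW}. Yu
\cite[Section~10]{Yu} follows the methods of \cite{BEL} to show that injectivity
of the maximal assembly map passes to certain direct limits with surjective
structure maps.

We instead push subgroups forward and keep the class of subgroups fixed. The
steps just listed are replaced by the elementary Lemma~\ref{lem:orbit}, which
lifts finitely many generators and relations. The closest precedent for
Theorem~\ref{thm:main} known to us is due to Quinn
\cite[Proposition~2.2.1]{Quinn}. He states that his fibered assembly map in
algebraic $K$-theory is a direct limit of assembly maps for finitely presented
groups, and sketches a reason using controlled $K$-theory. We claim no novelty
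for this principle, nor for the fact that finitely presented groups lift to a
finite stage of a colimit. Our contribution is the direct and uniform proof
through orbit categories. The continuity of the targets in
Section~\ref{sec:targets} is standard, and our verification is close to
\cite[Lemma~5.2]{BEL}.

The auxiliary result \cite[Theorem~3.5]{BEL} also covers axiomatic homology
theories and classes of groups that need not be finitely presented. We do not
reprove it, since Theorem~\ref{thm:inheritance} does not need this generality.

\subsection{Homology theories and spectra}

Each of the maps \eqref{K}--\eqref{m} is \emph{defined} by a functor from
groupoids to spectra, see \cite[Sections~6 and~7]{BEL}. These functors belong to
the formulation of Theorem~\ref{thm:inheritance}. Like \cite{BEL}, we take them
as given, and we use only the properties (E1) and (E2) below. Nothing else from
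\cite{BEL} enters the proof.

\section{Assembly maps and homotopy colimits}\label{sec:hocolim}

Fix a group $\Gamma$ acting on $R$ or $A$. For Theorem~\ref{thm:main} one takes
$\Gamma=G$. We regard groups as groupoids with one object. All groups and small
groupoids come with a functor to $\Gamma$, and morphisms commute with these
functors. Each of the six theories is given by a covariant functor
\[
\bfE\colon \Groupoids\downarrow\Gamma\to\Spectra
\]
with the following properties.
\begin{itemize}
\item[(E1)] A morphism whose underlying functor is an equivalence of groupoids
is sent to a weak equivalence.
\item[(E2)] For a group $G$ over $\Gamma$, the group $\pi_n\bfE(G)$ is the
target of the corresponding assembly map, naturally in $G$.
\end{itemize}
For \eqref{r} the functor $\bfE$ is defined only on a subcategory, which
contains all faithful functors. In this case we consider only injective group
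homomorphisms. Every functor to which $\bfE$ is applied below is then faithful,
so no separate argument is needed.

Fix also a class $\calc$ of \emph{finitely presented} groups that is closed
under isomorphisms, subgroups and quotients. The finite groups form such a
class, and so do the virtually cyclic groups. Write $\calc(G)$ for the set of
subgroups of $G$ that lie in $\calc$.

The \emph{orbit category} $\Or_\calc(G)$ has one object $G/V$ for each
$V\in\calc(G)$, and $G$-maps as morphisms. Thus a morphism $G/V\to G/W$ is a
coset $gW$ with $g^{-1}Vg\subseteq W$, acting by $xV\mapsto xgW$. The
\emph{transport groupoid} $t^G(G/V)$ has the elements $s\in G/V$ as objects, and
an arrow $s\to gs$ labelled $g$ for each $g\in G$. The labels define a functor
$t^G(G/V)\to G$, and hence a functor to $\Gamma$. Put
$\bfE^G(G/V)=\bfE(t^G(G/V))$. The functors $t^G(G/V)\to G$ induce a map
\begin{equation}\label{eq:asmb}
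\bfB(G):=\hocolim_{\Or_\calc(G)}\bfE^G\longrightarrow\bfE(G).
\end{equation}
On $\pi_n$ this is the assembly map
$\asmb_n^G\colon H_n^G(E_{\calc(G)}(G);\bfE)\to\pi_n\bfE(G)$, in its usual
description by homotopy colimits \cite[Section~5.2]{DL},
\cite[Section~6.3]{Lueck}.

We use the bar model of the homotopy colimit \cite[Chapter~XII]{BK}. Let
$N_p(G)$ be the set of chains $\sigma=(G/V_0\to\dots\to G/V_p)$ in
$\Or_\calc(G)$, identities being allowed. Then $\bfB(G)$ is the realization of
the simplicial spectrum with terms
\begin{equation}\label{eq:bar}
\bfB_p(G)=\bigvee_{\sigma\in N_p(G)}\bfE^G(G/V_0).
\end{equation}

All of this is natural in the group. Since $\calc$ is closed under quotients, a
homomorphism $\alpha\colon H\to G$ gives a functor
\[
\Or_\calc(H)\to\Or_\calc(G),\qquad H/V\mapsto G/\alpha(V),\quad
hW\mapsto\alpha(h)\alpha(W).
\]
Applying $\alpha$ to cosets and labels gives functors
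\begin{equation}\label{eq:transport}
t^H(H/V)\to t^G(G/\alpha(V)).
\end{equation}
They are natural in $H/V$, lie over $\alpha$, and are strictly compatible with
composition of homomorphisms. Hence $\bfB_\bullet$ is a functor of the group,
and \eqref{eq:asmb} is a natural transformation. The two groupoids in
\eqref{eq:transport} are connected, with automorphism groups $V$ and $\alpha(V)$
at the trivial cosets. So (E1) gives:
\begin{equation}\label{eq:equiv}
\text{if $\alpha|_V$ is injective, then }
\bfE^H(H/V)\to\bfE^G(G/\alpha(V))\text{ is a weak equivalence.}
\end{equation}

We also recall that realization commutes with directed colimits.

\begin{lemma}\label{lem:realization}
Let $\{\bfX^i_\bullet\mid i\in I\}$ be a directed system of simplicial spectra
with compatible maps to $\bfX_\bullet$. Suppose that
$\colim_i\pi_n\bfX^i_p\to\pi_n\bfX_p$ is bijective for all $n$ and $p$. Then
$\colim_i\pi_n|\bfX^i_\bullet|\to\pi_n|\bfX_\bullet|$ is bijective for all $n$.
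\end{lemma}

\begin{proof}
Form the realization using face maps only. Its skeleta $\bfF_p$, with
$\bfF_{-1}=\ast$, fit into natural cofibre sequences
$\bfF_{p-1}\to\bfF_p\to S^p\wedge\bfX_p$. Directed colimits are exact, so the
five lemma and induction on $p$ give the assertion for each skeleton. Finally
$\pi_n|\bfX_\bullet|=\colim_p\pi_n\bfF_p$, likewise for each $\bfX^i_\bullet$,
and the colimits over $i$ and $p$ commute.
\end{proof}

\section{Orbit categories and colimits}\label{sec:orbit}

From now on let $G=\colim_{i\in I}G_i$ be a directed colimit of groups over
$\Gamma$. If $x$ is an element, a subgroup, a chain or any other item attached
to $G_i$, we write $x_j$ for its image at stage $j\ge i$ and $x_\infty$ for its
image at $G$. Every finite subset of $G$ lifts to some $G_i$. Two elements
$x,y\in G_i$ with $x_\infty=y_\infty$ satisfy $x_j=y_j$ for large $j$.

\begin{lemma}\label{lem:orbit}\
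\begin{enumerate}
\item\label{orb:stable} If $V\in\calc(G_i)$, then $\psi_j$ is injective on $V_j$
for large $j$.
\item\label{orb:chains} The map $\colim_iN_p(G_i)\to N_p(G)$ is bijective for
every $p\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] If $V,W\subseteq G_i$ are subgroups, $V$ is finitely generated and
$V_\infty\subseteq W_\infty$, then $V_j\subseteq W_j$ for large $j$.
\end{itemize}
Indeed, each generator of $V$ has the same image in $G$ as some element of $W$,
and these finitely many equalities hold in $G_j$ for large $j$.

\ref{orb:stable} The kernel of $\psi_i|_V$ lies in $\calc$, so it is finitely
generated. By $(*)$ with $W=\{1\}$, it has trivial image in $G_j$ for large $j$.
That image is the kernel of $\psi_j|_{V_j}$.

\ref{orb:chains} We start with objects, that is, $p=0$. Given $V\in\calc(G)$,
choose a finite presentation, lift the generators to some $G_i$, and increase
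$i$ until the relations hold. This gives a homomorphism $s\colon V\to G_i$ such
that $\psi_i\circ s$ is the inclusion. Then $s(V)\in\calc(G_i)$ and
$s(V)_\infty=V$, which proves surjectivity. If $V,W\in\calc(G_i)$ and
$V_\infty=W_\infty$, then $(*)$, used in both directions, gives $V_j=W_j$ for
large $j$. This proves injectivity.

Next consider morphisms, that is, $p=1$. Given a morphism of $\Or_\calc(G)$,
lift its source and target to $V,W\in\calc(G_i)$, and lift a representative of
its coset to $g\in G_i$. Then $(g^{-1}Vg)_\infty\subseteq W_\infty$. By $(*)$,
for large $j$ the coset $g_jW_j$ is a morphism $G_j/V_j\to G_j/W_j$, and it
lifts the given one. For injectivity take two morphisms of $\Or_\calc(G_i)$ with
the same image in $\Or_\calc(G)$. By the case $p=0$ we can increase $i$ so that
they have the form $gW,hW\colon G_i/V\to G_i/W$. Then
$(g^{-1}h)_\infty\in W_\infty$, and $(*)$ for the cyclic group generated by
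$g^{-1}h$ gives $g_jW_j=h_jW_j$ for large $j$.

For $p\ge2$ the set $N_p$ is the fibre product of $p$ copies of $N_1$ over
$N_0$, and directed colimits of sets commute with fibre products.
\end{proof}

\section{Isomorphism Conjectures and colimits}\label{sec:source}

The source of an assembly map commutes with directed colimits without any
continuity assumption on the theory.

\begin{theorem}\label{thm:source}
Suppose that $\bfE$ satisfies \textup{(E1)}. Then for every $n\in\IZ$ the upper
arrow in the commutative square
\[
\begin{CD}
\colim_i\pi_n\bfB(G_i) @>>> \pi_n\bfB(G)\\
@V{\colim_i\asmb_n^{G_i}}VV @VV{\asmb_n^G}V\\
\colim_i\pi_n\bfE(G_i) @>>> \pi_n\bfE(G)
\end{CD}
\]
is bijective.
\end{theorem}

\begin{proof}
The square commutes because \eqref{eq:asmb} is natural. By
Lemma~\ref{lem:realization} it suffices to prove that
$\colim_i\pi_n\bfB_p(G_i)\to\pi_n\bfB_p(G)$ is bijective for all $n$ and $p$.
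For a chain $\sigma$, let $M(\sigma)$ be the $n$-th homotopy group of its wedge
summand in \eqref{eq:bar}. The map in question is
\[
\colim_i\bigoplus_{\sigma\in N_p(G_i)}M(\sigma)\longrightarrow
\bigoplus_{\tau\in N_p(G)}M(\tau),
\]
where $M(\sigma)$ maps to $M(\sigma_j)$ and to $M(\sigma_\infty)$. By
Lemma~\ref{lem:orbit}~\ref{orb:stable} and \eqref{eq:equiv}, for each
$\sigma\in N_p(G_i)$,
\begin{equation}\label{eq:stable}
M(\sigma_j)\to M(\sigma_\infty)\quad\text{is bijective for large $j$.}
\end{equation}

By Lemma~\ref{lem:orbit}~\ref{orb:chains}, every $\tau\in N_p(G)$ is of the form
$\sigma_\infty$. So \eqref{eq:stable} gives surjectivity.

Now let $x\in\pi_n\bfB_p(G_i)$ satisfy $x_\infty=0$. It is supported on a finite
set $S\subseteq N_p(G_i)$. By Lemma~\ref{lem:orbit}~\ref{orb:chains} and
\eqref{eq:stable}, we can choose $j$ such that $S_j\to N_p(G)$ is injective and
$M(\sigma_j)\to M(\sigma_\infty)$ is bijective for all $\sigma\in S$. Then
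$\bigoplus_{\rho\in S_j}M(\rho)$ injects into $\pi_n\bfB_p(G)$. This subgroup of
$\pi_n\bfB_p(G_j)$ contains $x_j$, and so $x_j=0$.
\end{proof}

\section{Continuity of $K$- and $L$-theory}\label{sec:targets}

It remains to check the lower arrow of the square for our six theories.

\begin{lemma}\label{lem:target}
Let $\bfE$ belong to one of the maps \eqref{K}--\eqref{m}. In the case \eqref{r}
assume that all $\phi_{i,j}$ are injective. Then
$\colim_i\pi_n\bfE(G_i)\to\pi_n\bfE(G)$ is bijective for all $n\in\IZ$.
\end{lemma}

\begin{proof}
By (E2) this is a statement about the $K$- and $L$-groups of crossed products.

\smallskip
\emph{Rings.} We have $R\rtimes G=\colim_iR\rtimes G_i$, because the free
$R$-module functor preserves colimits. So we need that $K_n$, $\KH_n$ and
$L_n^{\langle-\infty\rangle}$ commute with directed colimits of rings $S$ (with
involution). We recall why they do. Note that forming polynomial and Laurent
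polynomial rings commutes with such colimits.

For $K_n$ with $n\ge0$ this is proved by Quillen \cite[\S2]{Quillen}. For the
negative groups it follows by induction from the formula of Bass
\cite[Chapter~XII]{Bass},
\[
K_{n-1}(S)=\coker\bigl(K_n(S[t])\oplus K_n(S[t^{-1}])\to K_n(S[t,t^{-1}])\bigr),
\qquad n\le0 .
\]
The spectrum $\bfKH(S)$ is the realization of a simplicial spectrum with terms
$\bfK(S[t_1,\dots,t_p])$, see \cite{Weibel}. So Lemma~\ref{lem:realization}
settles $\KH_n$.

The groups $L_n^h(S)$ are $4$-periodic. For $n\ge0$ they are the cobordism
groups of $n$-dimensional quadratic Poincar\'e complexes of finitely generated
free $S$-modules \cite{Ran80}. Take such a complex, or a null-cobordism of a
given complex, together with a homotopy inverse of its duality map and the two
homotopies. These data consist of finitely many matrices, subject to finitely
many equations built from sums, products and conjugate transposes. Over a
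directed colimit the matrices lift to some stage, and the equations hold at a
later stage. Lifting complexes gives surjectivity for $L_n^h$, and lifting
null-cobordisms gives injectivity. Finally, by \cite[Chapter~17]{Ran92} we have
$L_n^{\langle1\rangle}=L_n^h$,
\[
L_n^{\langle k-1\rangle}(S)=\coker\bigl(L_{n+1}^{\langle k\rangle}(S)\to
L_{n+1}^{\langle k\rangle}(S[z,z^{-1}])\bigr),\qquad k\le1,\quad
\overline z=z^{-1},
\]
and $L_n^{\langle-\infty\rangle}=\colim_{k\to-\infty}L_n^{\langle k\rangle}$.
Cokernels and colimits commute with directed colimits.

\smallskip
\emph{Banach algebras.} The inductive limit of a directed system of Banach
algebras is the Hausdorff completion of the algebraic colimit for the seminorm
$b\mapsto\lim_j\|b_j\|$. Topological $K$-theory takes inductive limits to
colimits \cite[Sections~3.3, 5.2 and~8.1]{Bla}. For each of our three systems,
the algebraic crossed product $A\rtimes G=\colim_iA\rtimes G_i$ has dense image
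in the inductive limit. It therefore suffices to show that
\begin{equation}\label{eq:norm}
\lim_j\|b_j\|=\|b_\infty\|\qquad\text{for all }b\in A\rtimes G_i ,
\end{equation}
since this identifies the inductive limit with the completion of $A\rtimes G$.

For the $l^1$-norm, $\psi_j$ is injective on the image in $G_j$ of the finite
support of $b$ once $j$ is large. Then $\|b_j\|=\|b_\infty\|$.

For the maximal norm, the left side of \eqref{eq:norm} depends only on
$b_\infty$ and defines a $C^*$-seminorm on $A\rtimes G$. It is thus at most the
maximal norm. The reverse inequality holds because the maps
$A\rtimes_mG_j\to A\rtimes_mG$ are contractive.

For the reduced norm, each $\psi_j$ is injective by assumption. The regular
representation of $A\rtimes G$ induced from a faithful representation of $A$
restricts on $A\rtimes G_j$ to a direct sum of representations of the same kind,
one for each coset of $G_j$. Hence $\|b_j\|=\|b_\infty\|$ for all $j\ge i$.
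\end{proof}

Both horizontal arrows in the square of Theorem~\ref{thm:source} are now known
to be bijective. This proves Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:inheritance}.

\end{document}
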